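# The second Beauville component of a general curve, via a chain of elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pirola and Rizzi proved that the second Beauville component of a curve in its Jacobian is nonzero in Saito's higher Griffiths group for the general curve of genus at least 16, and for some curves of each genus at least 10. We give a short proof that works for the very general curve of every genus at least 5 and for every base point. The bound 5 is sharp. We degenerate the curve to a chain of elliptic curves, where vanishing of the cycle would give four inconsistent linear equations.

## 1. Introduction

Varieties are complex and irreducible. Chow groups have rational coefficients, and cohomology has complex coefficients.

Let $C$ be a smooth projective curve of genus $g$ with Jacobian $J$, and let $W\subset J$ be any translate of its Abel–Jacobi image. Beauville's decomposition [Be] gives
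$$W=\sum_\nu W_{(\nu)}\in CH^{g-1}(J),\qquad [n]^*W_{(\nu)}=n^{2g-2-\nu}W_{(\nu)}.$$
The component $W_{(2)}$ has a class in S. Saito's higher Griffiths group
$$\mathrm{Griff}^{g-1,2}(J)=F^2CH^{g-1}(J)\big/\big(F^3CH^{g-1}(J)+Z_0F^2CH^{g-1}(J)\big),$$
whose definition is recalled in §2. We call $C$ *very general* if its moduli point lies on no proper closed subvariety of $M_g$ defined over $\overline{\mathbb Q}$.

**Theorem A.** *Let $C$ be very general of genus $g\ge5$. For every translate $W$ of $C$ in $J$, the class of $W_{(2)}$ in $\mathrm{Griff}^{g-1,2}(J)$ is nonzero.*

### Previous results

The main theorem of Pirola and Rizzi [PR, Theorem 3 and §5.3] is this nonvanishing for the generic (that is, very general) curve of genus $g\ge16$, and for some curves of each genus $g\ge10$. Theorem A contains both assertions. It also covers their formulation in families, since it applies to the very general fibre of any family with one very general member, whatever section is used as base point.

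Their proof uses the Saito–Ikeda infinitesimal invariant, Ikeda's formula for it, a criterion in terms of vector bundles, the Gieseker–Petri theorem, and a theorem of Colombo on theta characteristics. Ikeda [Ik] had earlier found nonzero classes in higher Griffiths groups for plane curves.

Other quotients of the Chow group have also been studied.

- Modulo algebraic equivalence, $W_{(2)}\neq0$ for very general $C$ when $g\ge11$ (Fakhruddin [Fa]).
- More generally, $W_{(\nu)}\ne0$ modulo algebraic equivalence for very general $C$ when $g>\nu(\nu+3)/2$, so for $g\geq 6$ when $\nu=2$ (Voisin [Vo]). The proof computes a refined infinitesimal invariant on Ikeda's family of plane curves. The conjectured range is $g\ge2\nu+1$ [CG, Vo].
- Modulo rational equivalence, and with base point $K_C/(2g-2)$, one has $W_{(2)}\neq 0$ for the generic curve of genus $g\ge4$ [LMPRT].

We make no claim modulo algebraic equivalence.

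### What is new

The proof of Theorem A is §3. It uses none of the ingredients of [PR] listed above, and no infinitesimal variation of Hodge structure. Its inputs are the general facts in §2. The range $g\ge5$, valid for all translates, is also new.

The strategy of spreading out a cycle and testing its cohomology class on curves of compact type is Fakhruddin's [Fa]. Yin [Yi] applied it to the Faber–Pandharipande cycle. The use of irreducible monodromy goes back to Griffiths and Ceresa, and the use of holomorphic forms to Mumford. Church and Farb [CF] made a topological computation in the Torelli group that parallels ours on chains. Our contribution is to see that a single family of elliptic chains detects the higher Griffiths class for all translates at once.

The remaining sections are not needed for Theorem A. Section 4 shows that the bound is sharp and treats higher components. Section 5 recovers the two intermediate results [PR, Theorems 1 and 2].

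## 2. Definitions and standard facts

Write $\mathrm{Fil}$ for the Hodge filtration. Saito's filtration [Sa], in the form used in [PR], is defined on all smooth projective varieties $X$ at once. One sets $F^0CH^r(X)=CH^r(X)$. Then $F^{i+1}CH^r(X)$ is spanned by the codimension $r$ cycles $\Gamma_*z$, where $Y$ is smooth projective, $z\in F^iCH^q(Y)$, and $\Gamma$ is a correspondence from $Y$ to $X$ with
$$\Gamma_*H^{2q-i}(Y)\subset \mathrm{Fil}^{\,r-i+1}H^{2r-i}(X).\tag{1}$$
(The range of $q$ is usually restricted. This can only shrink the subgroups, and we never use it.) The subgroup $Z_0F^iCH^r(X)$ is spanned by the images of the groups $F^iCH_0(Y)$ under arbitrary correspondences.

For $i=0,1$, the right side of (1) meets its complex conjugate in zero. So in these cases (1) says
$$\Gamma_*H^{2q-i}(Y)=0.\tag{2}$$

On an abelian variety, $[2]^*-2^{2r-i}$ kills $H^{2r-i}$, and for $i=0,1$ it is invertible on $CH^r_{(2)}$. Hence $CH^r_{(2)}\subset F^2CH^r$.

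We use three standard facts.

**(a) Moduli** [DM]. Stable one-pointed curves $(C,p)$ of genus $g$ and of compact type, with a symplectic level 3 structure, have a fine moduli space $B$. It is a smooth irreducible variety defined over $\overline{\mathbb Q}$. Their Jacobians form a principally polarized abelian scheme over $B$. The Abel–Jacobi map $y\mapsto\int_p^y$ is a morphism on the whole universal curve (cf. [BLR, §8.4, Corollary 6]).

The monodromy group on $H^1$ has finite index in $\mathrm{Sp}_{2g}(\mathbb Z)$. This remains true over any smooth variety $U$ dominating $B$, because the image of $\pi_1(U)$ has finite index in $\pi_1(B)$.

**(b) The Leray filtration** [D1]. For a smooth projective family $f:\mathcal Y\to U$ over a smooth variety, the Leray filtration $L$ on $H^k(\mathcal Y)$ has graded pieces
$$L^i/L^{i+1}=H^i(U,R^{k-i}f_*\mathbb C).$$
A relative correspondence preserves $L$. It acts on the graded pieces through its action on the cohomology of the fibres.

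For an abelian scheme, $[2]^*$ acts on $R^jf_*\mathbb C$ by $2^j$, so its eigenspaces split $L$. This splitting commutes with base change. For a constant family it is the Künneth decomposition.

**(c) Holomorphic forms** [D2, 3.2.13]. A nonzero holomorphic form on a smooth projective variety has nonzero cohomology class on every dense Zariski open subset.

## 3. Proof of Theorem A

Let $M\to B$ be the universal Jacobian. Omitting the level structure, a point of $M$ is a triple $(C,p,t)$ with $t\in J(C)$.

For any smooth variety $S$ mapping to $M$, we get a family of curves $\mathcal C_S$, its Jacobian $\pi:\mathcal J_S\to S$, and the map
$$u:\mathcal C_S\to\mathcal J_S,\qquad u(y)=t+\int_p^y.$$
Put $\mathcal W_S=u_*[\mathcal C_S]$. By (b), the cohomology class of $\mathcal W_S$ has a component $w_S\in H^2(S,R^{2g-4}\pi_*\mathbb C)$.

Let $P\subset R^4\pi_*\mathbb C$ be the local system of primitive classes. Cup product on the fibres gives a map $\rho:R^{2g-4}\pi_*\mathbb C\to P^\vee$. Define
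$$\delta_S=\rho(w_S)\in H^2(S,P^\vee).$$
The universal curve is flat and proper, so this construction commutes with base change. That is, $\delta_S$ is the pullback of $\delta_M$.

Let $C$ and $W$ be as in the theorem, and suppose that $W_{(2)}\in F^3+Z_0F^2$.

### Step 1. There is a smooth variety $U\to M$, dominating $B$, with $\delta_U=0$

By assumption we can write
$$W_{(2)}=\sum_k\Gamma_{k*}z_k,\qquad z_k\in F^2CH^{q_k}(Y_k),\tag{3}$$
where
$$\Gamma_{k*}H^{2q_k-2}(Y_k)\subset\mathrm{Fil}^{\,g-3}H^{2g-4}(J).\tag{4}$$
For the terms from $F^3$, (4) follows from (1). For the terms from $Z_0F^2$, we have $q_k=\dim Y_k$, so all of $H^{2q_k-2}(Y_k)$ lies in $\mathrm{Fil}^{\,q_k-2}$, which again gives (4).

Since $C$ is very general, we can choose $p\in C$ so that $(C,p)$ lies on no proper closed $\overline{\mathbb Q}$-subvariety of $B$. Choose $t$ so that $(C,p,t)$ gives the translate $W$.

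This point of $M$, the relation (3), and expressions of the $z_k$ as elements of $F^2$ involve finitely many varieties, cycles and rational equivalences. All are defined over a finitely generated $\overline{\mathbb Q}$-subalgebra of $\mathbb C$. They therefore spread out over a smooth variety $U\to M$, with all families smooth and projective, and with the original data as the fibre over a point $s\in U$. By the choice of $p$, the variety $U$ dominates $B$.

We spread out $W_{(2)}$ as $Q([2]^*)\mathcal W_U$, where $Q$ is a rational polynomial with $Q(2^{2g-4})=1$ and $Q(2^j)=0$ for the other $j\in\{0,\dots,2g\}$. Its cohomology class is $w_U$.

By (2) and (b), the cycles in $F^1$ spread to classes in $L^1$. By (2) and (b) again, the $z_k$ spread to classes in $L^2$. Let $\zeta_k\in H^2(U,R^{2q_k-2})$ be their images in $L^2/L^3$. Then (3) gives
$$\delta_U=\sum_k(\rho\circ\Gamma_{k*})(\zeta_k).$$

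The image of the map of local systems $\rho\circ\Gamma_{k*}$ is a sub-local system of $P^\vee$. By (4), its fibre at $s$ annihilates the nonzero subspace $H^{4,0}(J)\subset P_s$, so it is not all of $P^\vee$. But $P^\vee$ is irreducible: the primitive part of $\bigwedge^4\mathbb C^{2g}$ is an irreducible representation of $\mathrm{Sp}_{2g}$, and the monodromy is Zariski dense by (a). Hence every $\rho\circ\Gamma_{k*}$ is zero, and $\delta_U=0$.

### Step 2. The vanishing specializes to chains of elliptic curves

The following is a version of [Fa, Lemma 4.1].

**Lemma.** *Let $V$ be a local system on a smooth variety $S$, and let $c\in H^k(S,V)$ vanish on a dense Zariski open subset $U$. Then $c$ vanishes on a dense Zariski open subset of every subvariety $D\subset S$.*

*Proof.* We may shrink $S$ around the generic point of $D$, so we may assume that $D$ is cut out by functions with independent differentials. By induction on their number, it suffices to treat a smooth divisor $D$ with trivial normal bundle. After removing the components of $S\setminus U$ other than $D$, we have $S\setminus D\subset U$. Push $D$ off itself along a nowhere vanishing normal vector field in a tubular neighbourhood. This is a homotopy from the inclusion $D\to S$ to a map into $U$. Hence $c|_D=0$. ∎

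Fix an elliptic curve $E$ and put $X=(E\setminus\{0\})^{g-1}$. For $x\in X$, form a chain of $g$ copies $E_1,\dots,E_g$ of $E$ by gluing $x_j\in E_j$ to $0\in E_{j+1}$. Mark the point $0\in E_1$. The Jacobian is $E^g$ with the product polarization, so a constant level structure gives a morphism $X\to B$.

By resolution of singularities, $U$ is a dense open subset of a smooth variety $S$ proper over $M$. The map $S\to B$ is proper and dominant, hence surjective. So some component of $S\times_BX$ dominates $X$.

Apply the Lemma to $\delta_S$ and the closure of the image of this component in $S$. We obtain a smooth variety $T\to M$ with $\delta_T=0$, whose family of curves is pulled back from $X$ by a dominant map $x:T\to X$. The translation is some morphism $t=(t_1,\dots,t_g):T\to E^g$.

### Step 3. On the chains, $\delta_T\ne0$

On the $a$-th component of the chain, the map $u$ is
$$u_a:T\times E\to E^g,\qquad z\longmapsto t+(x_1,\dots,x_{a-1},z,0,\dots,0).$$
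Fix a nonzero holomorphic form $dz$ on $E$, and put
$$\xi_j=x_j^*dz,\qquad\tau_j=t_j^*dz.$$
For $j\neq a$, the pullback $u_a^*dz_j$ is the following 1-form on $T$:
$$\eta_{aj}=\begin{cases}\tau_j+\xi_j&\text{if } j<a,\\ \tau_j&\text{if } j>a.\end{cases}$$

Let $\theta_j$ be the invariant area form of total mass 1 on the $j$-th factor of $E^g$, so that the polarization is $\theta=\sum\theta_j$. For distinct indices $j,k,a,b$, put
$$\alpha=dz_j\wedge dz_k\wedge(\theta_b-\theta_a).$$
The two terms of this difference have the same product with $\theta^{g-3}$, namely $(g-3)!\,dz_j\wedge dz_k\wedge\prod_{i\ne j,k}\theta_i$. So $\alpha$ is primitive.

The family of Jacobians is constant. Hence $\langle\delta_T,\alpha\rangle\in H^2(T)$ is represented by the sum of the fibre integrals $\int_Eu_i^*\alpha$ for $1\le i\le g$. Only the $i$-th coordinate of $u_i$ depends on $z$, so only a term containing $\theta_i$ contributes to the $i$-th integral. The sum is therefore
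$$\eta_{bj}\wedge\eta_{bk}-\eta_{aj}\wedge\eta_{ak}.\tag{5}$$
This form extends holomorphically to a smooth projective compactification of $T$, because the maps $x_j,t_j:T\to E$ extend. Since $\delta_T=0$, fact (c) shows that **all the forms (5) vanish identically.**

As $x$ is dominant, at a general point of $T$ there are tangent vectors $\partial_j$ such that $\xi_i(\partial_j)$ is $1$ for $i=j$ and $0$ otherwise. Put $c_j=\tau_j(\partial_j)$. Since $g\geq5$, we can make the following four choices of indices.

| $(j,k)$ | $(a,b)$ | the form (5) | its value on $(\partial_j,\partial_k)$ |
|---|---|---|---|
| $(2,4)$ | $(1,3)$ | $\xi_2\wedge\tau_4$ | $c_4$ |
| $(2,4)$ | $(3,5)$ | $(\tau_2+\xi_2)\wedge\xi_4$ | $c_2+1$ |
| $(2,3)$ | $(1,5)$ | $(\tau_2+\xi_2)\wedge\xi_3+\xi_2\wedge\tau_3$ | $c_2+1+c_3$ |
| $(3,4)$ | $(1,5)$ | $(\tau_3+\xi_3)\wedge\xi_4+\xi_3\wedge\tau_4$ | $c_3+1+c_4$ |

All four values must be zero. The first three give $c_3=c_4=0$, and then the fourth equals $1$. This contradiction proves Theorem A. ∎

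## 4. Two complements

### The bound is sharp

The general curve of genus 3 or 4 is trigonal. So the next result shows that Theorem A fails in these genera.

**Proposition B.** *If there is a map $f:C\to\mathbb P^1$ of degree 3, then some translate $W$ has $W_{(2)}\in Z_0F^2CH^{g-1}(J)$.*

*Proof.* Translate the embedding $u:C\to J$ so that each fibre of $f$ sums to zero. The image of $(f,u)$ has class
$$G=A+hW\in CH^g(\mathbb P^1\times J),$$
where $h$ is the point class of $\mathbb P^1$ and $A\in CH_0(J)$. The component of $G$ on which $[n]_*$ acts by $n^k$ is $G_k=A_{(k)}+hW_{(k-2)}$.

Over a Galois closure of $f$, the cycle $G$ becomes $[y_1]+[y_2]+[y_3]$, where the sections $y_i$ sum to zero. In the relative Pontryagin ring, $[y_i]-[0]$ is nilpotent [Kü], so $\ell_i=\log[y_i]$ is defined. We have $[n]_*\ell_i=n\ell_i$, and hence $G_k=\sum_i\ell_i^{\,k}/k!$.

Since $\sum\ell_i=0$, we have $2\sum\ell_i^4=(\sum\ell_i^2)^2$, that is, $12G_4=G_2*G_2$. This relation descends to $\mathbb P^1$, because pullback by a finite cover is injective. Its coefficient of $h$ gives
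$$6W_{(2)}=A_{(2)}*W_{(0)}.$$
Finally, $A_{(2)}\in F^2CH_0(J)$, and Pontryagin product with $W_{(0)}$ is induced by a correspondence. ∎

### Higher components

Let $\hat F$ be the variant of Saito's filtration defined by imposing (2) in place of (1) for every $i$. It is contained in $F$, and the two agree up to level 2. The argument of §2 gives $W_{(\nu)}\in\hat F^\nu$.

**Theorem C.** *Let $\nu\ge2$, and let $C$ be very general of genus $g\ge2\nu+1$. For every translate $W$, we have $W_{(\nu)}\notin\hat F^{\nu+1}+Z_0\hat F^\nu$. In particular, $W_{(\nu)}\neq0$ in $CH^{g-1}(J)$.*

*Proof.* Suppose not. Repeat §3 with $P$ the primitive part of $R^{\nu+2}\pi_*\mathbb C$ and with $\delta_S\in H^\nu(S,P^\vee)$.

In Step 1, cycles in $\hat F^\nu$ spread to classes in $L^\nu$, by (2) and (b). The inclusion (4) holds with $\mathrm{Fil}^{\,g-1-\nu}H^{2g-2-\nu}(J)$ on the right, and this space annihilates $H^{\nu+2,0}(J)\neq0$. Step 2 is unchanged.

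In Step 3, use the primitive classes $\bigwedge_{j\in I}dz_j\wedge(\theta_b-\theta_a)$ with $|I|=\nu$ and $a,b\notin I$. We find that
$$\textstyle\bigwedge_{j\in I}\eta_{aj}\ \text{ is independent of } a\notin I.\tag{6}$$

Work at a general point of $T$. Put $N=\{2,\dots,g-1\}$ and $\sigma_j=\tau_j+\xi_j$. Regard $\tau=(\tau_j)_{j\in N}$ and $\sigma=(\sigma_j)_{j\in N}$ as linear maps from $\mathbb C^N$ to the cotangent space. Comparing $a=1$ with $a=g$ in (6) gives $\bigwedge^\nu\tau=\bigwedge^\nu\sigma$.

The map $\sigma-\tau$ is injective and $|N|\ge2\nu-1$. So one of $\sigma,\tau$ has rank at least $\nu$, and their common $\nu$-th exterior power is nonzero. A nonzero exterior power of a linear map determines the kernel of that map. Hence $\ker\tau=\ker\sigma\subset\ker(\sigma-\tau)=0$.

It follows that $\sigma_2\in\langle\tau_j:j\in I\rangle$ for every $\nu$-element set $I\subset N$ containing $2$. Since $|N|>\nu$, the covector $\sigma_2$ is a multiple of $\tau_2$, and so $\xi_2$ is a nonzero multiple of $\tau_2$.

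Now (6), with $I=\{2\}\cup\{4,\dots,\nu+2\}$ and $a=1,3$, gives $\xi_2\wedge\tau_4\wedge\dots\wedge\tau_{\nu+2}=0$. This contradicts the injectivity of $\tau$. ∎

## 5. The intermediate theorems of Pirola and Rizzi

Theorems 1 and 2 of [PR] concern the *adjunction map*, which our proof avoids. We prove them here for completeness. The first proof condenses the argument of [PR]. The second replaces their constructions by one explicit example.

Take a family of smooth curves over a smooth $n$-dimensional base $S$, with fibre $C$ and injective Kodaira–Spencer map at $s$. Put $K=T_s^*S$ and $\mathcal E=\Omega^1_{\mathcal C}|_C$, so that
$$0\to K\otimes\mathcal O_C\to\mathcal E\to\omega_C\to0.\tag{7}$$
Let $A\subset H^0(\mathcal E)$ be a subspace of dimension $2n+1$ containing $K$, and let $\Delta:\bigwedge^{n+1}A\to H^0(\omega_C)$ be the determinant map. The adjunction map is $\Delta$ taken modulo a subspace $\mathcal V$. This subspace is spanned by the analogous determinants of sections in $A$ for the restrictions of the family to proper smooth subvarieties through $s$.

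A subvariety whose conormal space has basis $k_1,\dots,k_m\in K$ contributes the elements $\Delta(k_1\wedge\dots\wedge k_m\wedge\,\cdot\,)$. Thus $\mathcal V\subset\Delta(K\wedge\bigwedge^nA)$. Since $K\wedge\bigwedge^nA\neq\bigwedge^{n+1}A$, the adjunction map is nonzero whenever $\Delta$ is injective.

**Proposition D** ([PR, Theorem 1]). *Let $\mathcal N$ be a rank $n$ bundle on $C$ with $\det\mathcal N\cong\omega_C$ and $H^0(\mathcal N^\vee)=0$. Suppose it is generated by a $(2n+1)$-dimensional space $\Pi\subset H^0(\mathcal N)$ for which $\phi:\bigwedge^n\Pi\to H^0(\omega_C)$ is injective. Then $C$ lies in an $n$-dimensional family with nonzero adjunction map.*

*Proof.* Put $\mathcal E=\ker(\Pi\otimes\mathcal O_C\to\mathcal N)^\vee$ and $A=\Pi^\vee\subset H^0(\mathcal E)$. The space $A$ generates a bundle of rank $n+1$ on a curve, so a general $n$-dimensional subspace $K\subset A$ spans a trivial subbundle. This gives a sequence (7).

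Its extension class $K^\vee\to H^1(T_C)$ is injective because $H^0(\mathcal E^\vee)=0$. It is therefore the Kodaira–Spencer map of a smooth subfamily of a versal deformation of $C$. A subspace and its annihilator have the same Plücker coordinates, so $\Delta=\phi$ under $\bigwedge^{n+1}\Pi^\vee\cong\bigwedge^n\Pi$. ∎

**Corollary E** ([PR, Theorem 2]). *For every $g\ge10$ there is a two-dimensional family of smooth curves of genus $g$ with nonzero adjunction map.*

*Proof.* Let $f:C\to\mathbb P^1$ be a hyperelliptic curve of genus $g$, and put $b=g-4\ge6$. The bundle $\mathcal N=f^*(\mathcal O(3)\oplus\mathcal O(b))$ has determinant $\omega_C$, and its dual has no sections. In an affine coordinate $v$ on $\mathbb P^1$, let $\Pi$ be spanned by
$$(1,0),\quad(0,1),\quad(v,v^b),\quad(v^2,v^{b-2}),\quad(v^3,-v^{b-1}).$$
Up to sign, the ten $2\times2$ minors are
$$1,\ v,\ v^2,\ v^3,\ v^{b-2},\ v^{b-1},\ v^b,\ 2v^{b+1},\ v^{b+2}-v^{b-1},\ v^{b+3}+v^b.$$
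They have distinct degrees, so $\phi$ is injective. As sections of $\mathcal O(b+3)$ they have no common zero, so $\Pi$ generates $\mathcal N$. Apply Proposition D. ∎
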